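# The isomorphism theorem for loosely algebraizable weak logics, with a classification for inquisitive and dependence logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Nakov and Quadrellaro's characterisation and isomorphism theorems from strictly to loosely algebraizable weak logics. This removes their representability hypothesis and solves a problem they left open. We also determine which intermediate inquisitive and dependence logics are strictly algebraizable. Among the inquisitive logics, only the classical one is. Among the dependence logics, all are, contrary to the published claim for intuitionistic dependence logic.

## 1. Introduction

A *weak logic* is a finitary consequence relation $\Vdash$ on propositional formulas that is closed under *atomic* substitutions, meaning those that send variables to variables. Nakov and Quadrellaro [NQ] introduced three increasingly strong notions of algebraizability for weak logics: *loose*, *strict* and *fixed-point*. Definitions are in §2.

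### Previous results

To my knowledge, the best previous results are those of [NQ], which extend the theory of Blok and Pigozzi [BP].

- A weak logic is strictly algebraizable if and only if its schematic fragment is algebraizable and it is *finitely representable*, that is, obtained from that fragment by adding the atomic instances of finitely many one-variable axioms (Theorem 4.5). For loose algebraizability only a necessary condition is given (Proposition 4.4).
- An isomorphism theorem is stated for strict algebraizability, again with finite representability built in (Theorem 5.29). For loose algebraizability only one direction is given (Theorem 5.17, Corollary 5.20). Whether an isomorphism theorem holds there is left open (Remark 5.21).
- Building on [BGQ, Q], the classical logics $\mathsf{InqB}$ and $\mathsf{InqB}^\otimes$ are shown to be strictly algebraizable, and their intuitionistic versions $\mathsf{InqI}$ and $\mathsf{InqI}^\otimes$ loosely algebraizable. Theorem 7.27 asserts that neither of the latter is strictly algebraizable. Question 7.30 asks which intermediate inquisitive and dependence logics are.

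### New results

For a consequence relation $R$, let $R_s$ be its schematic fragment and let $R_f$ be the finitary part of $R_s$. Call a map $\Phi$ from theories to congruences *compatible* if $\varphi\in T$ and $(\varphi,\psi)\in\Phi(T)$ imply $\psi\in T$.

**Theorem 1.** Let $\Vdash$ be a weak logic.

(a) $\Vdash$ is loosely algebraizable with finite transformers if and only if $\Vdash_f$ is algebraizable with finite transformers.

(b) $\Vdash$ is loosely algebraizable if and only if $\Vdash_s$ is algebraizable with transformers $(\tau,\Delta)$ such that each set $\Delta(\varphi,\psi)$ is $\Vdash$-interderivable with a finite subset of itself.

**Theorem 2 (Isomorphism theorem).** Let $\Vdash$ be a weak logic, $\mathbf Q$ a core-generated quasivariety, and $\models$ the core consequence of $\mathbf Q$. Fix $*\in\{s,f\}$. The following are equivalent.

1. $\mathbf Q$ loosely algebraizes $\Vdash$ (with finite transformers, if $*=f$).
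2. For every core-generated expanded algebra $A$, there is a lattice isomorphism from the $\Vdash_*$-filters of $A$ onto its $\models_*$-filters that commutes with strong endomorphisms and maps the core filters onto the core congruences.
3. There is a compatible lattice isomorphism $\mathrm{Th}(\Vdash_*)\to\mathrm{Th}(\models_*)$ that commutes with atomic substitutions and maps $\mathrm{Th}(\Vdash)$ onto $\mathrm{Th}(\models)$.
4. There is a lattice isomorphism $\mathrm{Th}(\Vdash_*)\to\mathrm{Th}(\models_*)$ that commutes with all substitutions and maps $\mathrm{Th}(\Vdash)$ onto $\mathrm{Th}(\models)$.

When the core of $\mathbf Q$ is defined by finitely many equations, this characterises strict algebraizability, with no representability hypothesis. Condition (3) is sharp in two ways. Compatibility cannot be omitted, and an isomorphism defined only on $\mathrm{Th}(\Vdash)$ does not suffice (Examples 4.2 and 4.3).

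In the next two theorems, an *extension* is a superset closed under modus ponens and under substitution of $\vee$-free formulas.

**Theorem 3.** Every extension of $\mathsf{InqI}^\otimes$, including $\mathsf{InqI}^\otimes$ itself, is fixed-point algebraizable, and hence strictly algebraizable. A selector term is
$$\delta(x)=((x\otimes x)\to x)\to x .$$

**Theorem 4.** For an extension $L$ of $\mathsf{InqI}$, the following are equivalent.

1. $L$ is fixed-point algebraizable.
2. $L$ is strictly algebraizable.
3. $L$ is representable.
4. $L$ contains $\neg\neg p\to p$ or contains $(p\to q)\vee(q\to p)$.

In particular, $\mathsf{InqB}$ is the only strictly algebraizable intermediate inquisitive logic.

Theorems 3 and 4 answer Question 7.30 of [NQ]. Representability concerns one-variable axioms, but for the other intermediate inquisitive logics no bounded number of variables suffices.

**Theorem 5.** Let $L\ne\mathsf{InqB}$ be an intermediate inquisitive logic and let $n\ge2$. The formula
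$$\mathrm{sp}_n=\Big(p_0\to\bigvee_{i=1}^n p_i\Big)\to\bigvee_{i=1}^n(p_0\to p_i)$$
belongs to $L$, but it does not follow in the schematic fragment of $L$ from the set of all members of $L$ with at most $n$ variables.

Section 6 settles the remaining question of [NQ], Question 7.29. Some statements of [NQ] need correction, as noted where they arise, so none of their theorems is used in our proofs.

## 2. Preliminaries

### 2.1. Algebraizability

Let $\mathrm{Fm}$ be the formula algebra of a fixed signature over a countably infinite set $\mathrm{Var}$. Equations are pairs of formulas. We consider consequence relations $R$ on formulas or on equations, not necessarily finitary, and write $\mathrm{Th}(R)$ for the complete lattice of theories.

The relation $R$ is closed under a substitution $\sigma$ exactly when $\sigma^{-1}$ maps theories to theories. It is *structural* if it is closed under all substitutions. A map $\Phi$ *commutes with* $\sigma$ if $\Phi(\sigma^{-1}T)=\sigma^{-1}\Phi(T)$ for all $T$ in its domain.

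Put $\Gamma\mathrel{R_s}\varphi$ if $\sigma\Gamma\mathrel R\sigma\varphi$ for all substitutions $\sigma$. Put $\Gamma\mathrel{R_f}\varphi$ if $\Gamma_0\mathrel{R_s}\varphi$ for some finite $\Gamma_0\subseteq\Gamma$. Both are structural consequence relations, and
$$\mathrm{Th}(R)\subseteq\mathrm{Th}(R_s)\subseteq\mathrm{Th}(R_f).$$

An *expanded algebra* is an algebra with a distinguished subset, its *core*. It is *core-generated* if its core is nonempty and generates it; nonemptiness is tacit in [NQ]. An endomorphism is *strong* if it maps the core onto the core. An *assignment* is a homomorphism from $\mathrm{Fm}$, and a *core assignment* is one that sends variables into the core.

A *quasivariety* of expanded algebras is a class axiomatised by strict universal Horn sentences. It is *core-generated* if it is generated by its core-generated members.

The *core consequence* $\Theta\models\varepsilon$ of a class holds if every core assignment into a member that satisfies the equations $\Theta$ also satisfies $\varepsilon$. *Ordinary* equational consequence uses all assignments. Core consequences with finitely many premises are strict universal Horn sentences, so they are the same for a class and for the quasivariety it generates. By compactness, both the core and the ordinary consequence of a quasivariety are finitary.

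*Transformers* are a set $\tau(x)$ of equations and a set $\Delta(x,y)$ of formulas, in the indicated variables. They *link* a consequence $\Vdash$ on formulas with a consequence $\models$ on equations if:

- **(L1)** $\Gamma\Vdash\varphi$ if and only if $\tau\Gamma\models\tau\varphi$;
- **(L2)** $\Theta\models\varepsilon$ if and only if $\Delta\Theta\Vdash\Delta\varepsilon$;
- **(L3)** $\varphi$ and $\Delta\tau\varphi$ are $\Vdash$-interderivable;
- **(L4)** $\varepsilon$ and $\tau\Delta\varepsilon$ are $\models$-interderivable.

Conditions (L2) and (L3) imply the other two: translate by (L2), then cancel $\Delta\tau$ by (L3).

A structural consequence is *algebraizable* if it is linked with the ordinary consequence of some class of algebras. A core-generated quasivariety $\mathbf Q$ algebraizes a weak logic $\Vdash$

- *loosely*, if $\Vdash$ is linked with the core consequence of $\mathbf Q$;
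- *strictly*, if in addition one finite set of equations $\Sigma(x)$ defines the core throughout $\mathbf Q$;
- in the *fixed-point* sense, if in addition $\Sigma=\{x\approx\delta(x)\}$ and $\mathbf Q$ satisfies $\delta(\delta(x))\approx\delta(x)$.

Such a $\delta$ is called a *selector*, following [A].

A weak logic is *representable* if there is a set $\Lambda(x)$ of one-variable formulas such that
$$\Gamma\Vdash\varphi\iff\Gamma\cup\Lambda[\mathrm{Var}]\Vdash_s\varphi,\qquad\text{where }\Lambda[\mathrm{Var}]=\bigcup_{v\in\mathrm{Var}}\Lambda(v).$$

**Lemma 2.1.** Every assignment into a core-generated expanded algebra has the form $g\sigma$, with $g$ a core assignment and $\sigma$ a substitution. If $\models$ is the core consequence of a core-generated quasivariety $\mathbf Q$, then $\models_s$ is the ordinary consequence of the core-generated members of $\mathbf Q$, and $\models_f$ is the ordinary consequence of $\mathbf Q$.

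*Proof.* For the first claim, as in [NQ], write the value of each variable as a term in core elements, using disjoint sets of variables for the different terms.

Conversely, if $g$ is a core assignment into a member of $\mathbf Q$, then $g\sigma$ is an assignment into the core-generated substructure $g[\mathrm{Fm}]\in\mathbf Q$. This identifies $\models_s$.

Finally, $\mathbf Q$ satisfies the same quasi-equations as its core-generated members, and its ordinary consequence is finitary. This identifies $\models_f$. ∎

### 2.2. Filters

Let $R$ be a consequence on formulas. A set $F\subseteq A$ is an *$R$-filter* if $h^{-1}F\in\mathrm{Th}(R)$ for every assignment $h$ into $A$. It is a *core filter* if this holds for every core assignment. For a consequence on equations, the same definitions apply to subsets of $A^2$, and core filters are called *core congruences*.

For structural $R$, the $R$-filters of $\mathrm{Fm}$ are its theories. Filters of an ordinary equational consequence are congruences, and for a quasivariety they are its relative congruences. By Lemma 2.1, a core filter of a core-generated expanded algebra is an $R_s$-filter, hence also an $R_f$-filter.

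In [NQ], core congruences are defined by asking that the quotient belong to $\mathbf Q$. On core-generated algebras, the two definitions agree once $\mathbf Q$ is enlarged to contain all core-generated models of its core consequence. This enlargement does not change the core consequence.

We use the classical isomorphism theorem in the following form ([BP]; see [BJ] and [F, Chapter 3] for the non-finitary case).

**Fact 2.2.** Let $R$ be a structural consequence on formulas and $S$ an ordinary equational consequence.

(a) If $(\tau,\Delta)$ links $R$ and $S$, then on every algebra $A$ the map
$$\Omega^AF=\{(a,b):\Delta(a,b)\subseteq F\}$$
is a lattice isomorphism from the $R$-filters onto the $S$-filters. Its inverse is $\theta\mapsto\{a:\tau(a)\subseteq\theta\}$.

(b) Every lattice isomorphism $\mathrm{Th}(R)\to\mathrm{Th}(S)$ that commutes with all substitutions equals $\Omega:=\Omega^{\mathrm{Fm}}$ for some linking pair. If $R$ and $S$ are finitary, the pair can be chosen finite.

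The formulas in (a) show that $\Omega$ is compatible, and that the maps $\Omega^A$ commute with inverse images under homomorphisms.

### 2.3. Team logics

The inquisitive language is $\{\wedge,\vee,\to,\bot,\top\}$, and the dependence language adds $\otimes$. A formula is *standard* if it is $\vee$-free. A substitution is *standard* if it sends variables to standard formulas.

A *team* is a set $t$ of points of an intuitionistic Kripke model. It *supports*:

- a variable, if all its points force that variable;
- $\top$ always, and $\bot$ if $t=\emptyset$;
- $\varphi\wedge\psi$ if it supports both formulas, and $\varphi\vee\psi$ if it supports at least one;
- $\varphi\otimes\psi$, if it is the union of a team supporting $\varphi$ and a team supporting $\psi$;
- $\varphi\to\psi$, if every $s\subseteq{\uparrow}t$ that supports $\varphi$ supports $\psi$.

$\mathsf{InqI}$ and $\mathsf{InqI}^\otimes$ are the sets of formulas of the two languages supported by all teams. We write $\equiv$ for support by the same teams. We use the following facts from [CIY]; see also [Q, §1].

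- **(T1)** The empty team supports every formula. If $t$ supports $\varphi$, so does every $s\subseteq{\uparrow}t$.
- **(T2)** A team supports a standard formula if and only if all its points force it in the ordinary Kripke sense, with $\otimes$ read as disjunction.
- **(T3)** Every formula is equivalent to a nonempty finite disjunction of standard formulas of the same language.
- **(T4)** Both logics are closed under modus ponens and standard substitutions. They contain all instances of intuitionistic theorems, and the *split* formulas $(\alpha\to\varphi\vee\psi)\to(\alpha\to\varphi)\vee(\alpha\to\psi)$ for standard $\alpha$. Moreover, $\mathsf{InqI}^\otimes$ contains $(\varphi\to\varphi')\wedge(\psi\to\psi')\to(\varphi\otimes\psi\to\varphi'\otimes\psi')$.

An *intermediate* inquisitive or dependence logic is a consistent extension axiomatised by standard formulas [Q]. The greatest intermediate inquisitive logic is $\mathsf{InqB}$, axiomatised by $\neg\neg p\to p$. It is the logic of the discretely ordered models, and also of the finite such models.

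We identify an extension $L$ with the weak logic in which $\Gamma\Vdash\varphi$ means that $\bigwedge\Gamma_0\to\varphi\in L$ for some finite $\Gamma_0\subseteq\Gamma$. Its theories are the supersets of $L$ closed under modus ponens. For the four named logics this is team entailment, by compactness [CIY].

**Remark 2.3.** In [NQ], $\Vdash_s$ is treated as finitary. We distinguish it from $\Vdash_f$ because the two differ already for $\mathsf{InqB}$. (Compare the non-compactness of consequence over Medvedev frames, recalled in [AK].) Let
$$\Gamma=\{\neg y_i\to x:i<\omega\}\cup\{(\neg(y_i\wedge y_j)\to x)\to z:i<j<\omega\}.$$
Suppose a team $t$ of a discrete model supports $\sigma\Gamma$. Each team $t_i=\{w\in t:\{w\}\text{ does not support }\sigma y_i\}$ supports $\sigma x$. By (T3), two of them, $t_i$ and $t_j$, support the same standard disjunct of $\sigma x$, so $t_i\cup t_j$ supports $\sigma x$. Hence $t$ supports $\sigma(\neg(y_i\wedge y_j)\to x)$, and therefore $\sigma z$. Thus $\Gamma\Vdash_s z$.

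The premises with indices at most $m$ do not suffice. Take the team $\{0,\dots,m\}$ with $y_i$ false just at $i$, and substitute $\bigvee_{i\le m}\neg y_i$ for $x$ and $\bigvee_{i\le m}y_i$ for $z$.

## 3. Loose algebraizability

We use a Lindenbaum construction with a free choice of core.

**Lemma 3.1.** Let a weak logic $\Vdash$ contain a structural consequence that is algebraizable with transformers $(\tau,\Delta)$. Assume that each $\Delta(\varphi,\psi)$ is $\Vdash$-interderivable with a finite subset of itself. For each $T\in\mathrm{Th}(\Vdash)$, choose a set of formulas $C_T\supseteq\mathrm{Var}$ such that
$$\sigma[\mathrm{Var}]\subseteq C_T\ \Longrightarrow\ \sigma^{-1}T\in\mathrm{Th}(\Vdash).$$
(The choice $C_T=\mathrm{Var}$ always qualifies.) Then the quasivariety $\mathbf Q$ generated by the expanded algebras
$$A_T=(\mathrm{Fm}/\Omega T,\ C_T/\Omega T)$$
loosely algebraizes $\Vdash$, with transformers $(\tau,\Delta)$.

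*Proof.* Each $T$ is a theory of the structural consequence, so $\Omega T$ is a congruence by Fact 2.2(a). Each $A_T$ is core-generated, and hence so is $\mathbf Q$.

Let $q_T$ be the quotient map. The core assignments into $A_T$ are the maps $q_T\sigma$ with $\sigma[\mathrm{Var}]\subseteq C_T$. Such a map satisfies $\varepsilon$ if and only if $\Delta\varepsilon\subseteq\sigma^{-1}T$. As $T$ and $\sigma$ vary, $\sigma^{-1}T$ ranges over exactly $\mathrm{Th}(\Vdash)$. Thus (L2) holds for the core consequence of the class of all $A_T$.

That consequence is finitary, by (L2), the finitarity of $\Vdash$, and the assumption on $\Delta$. It agrees with the core consequence of $\mathbf Q$ on finite sets of premises, so the two coincide. Finally, (L3) is inherited from the structural consequence. ∎

**Proof of Theorem 1.** Both "if" directions follow from Lemma 3.1.

Conversely, let $(\tau,\Delta)$ link $\Vdash$ with the core consequence $\models$ of a core-generated quasivariety. Transformers commute with substitutions. Applying (L1)–(L4) to all substitution instances therefore shows that $(\tau,\Delta)$ links $\Vdash_s$ and $\models_s$. If the transformers are finite, restricting to finite sets of premises shows that they also link $\Vdash_f$ and $\models_f$. By Lemma 2.1, $\models_s$ and $\models_f$ are ordinary equational consequences.

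It remains to check the last condition in (b). By (L4) and the finitarity of $\models$, there is a finite $D\subseteq\Delta\varepsilon$ with $\tau D\models\varepsilon$. Then $\tau D\models\tau\Delta\varepsilon$ by (L4), so $D\Vdash\Delta\varepsilon$ by (L1). ∎

**Remark 3.2.** The quasivariety of expanded algebras is not unique, contrary to [NQ, Theorem 3.7(1)]. For classical logic, both $C_T=\mathrm{Var}$ and $C_T=\mathrm{Fm}$ qualify, and only the second choice makes every core the whole algebra. The proof in [NQ] that $\mathsf{InqI}$ is not strictly algebraizable relies on uniqueness. Our proof of Theorem 4 does not.

## 4. The isomorphism theorem

The isomorphisms in conditions (2) and (3) are only assumed to respect a restricted class of maps. The following lemma recovers all substitutions.

**Lemma 4.1.** Let $R$ be a structural consequence on formulas, $S$ an ordinary equational consequence, and $\Phi:\mathrm{Th}(R)\to\mathrm{Th}(S)$ a lattice isomorphism. Then $\Phi$ commutes with all substitutions if either

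(a) $\Phi$ is compatible and commutes with injective atomic substitutions, or

(b) $\Phi$ commutes with surjective substitutions.

*Proof.* (a) Fix injective atomic substitutions $\iota,\kappa$ with $\iota[\mathrm{Var}]\cap\kappa[\mathrm{Var}]=\emptyset$. Given a substitution $\sigma$, choose a substitution $\pi$ with $\pi\iota=\mathrm{id}$ and $\pi\kappa=\sigma$. Given a theory $T$, let $U$ be the theory with
$$\Phi(U)=\pi^{-1}\Phi(T).$$
Then $\Phi(\iota^{-1}U)=\iota^{-1}\pi^{-1}\Phi(T)=\Phi(T)$, so $\iota^{-1}U=T$.

For every formula $\psi$ we have $\pi(\kappa\psi)=\sigma\psi=\pi(\iota\sigma\psi)$. Since $\Phi(T)$ is reflexive, $(\kappa\psi,\iota\sigma\psi)\in\Phi(U)$. Compatibility now gives
$$\kappa\psi\in U\iff\iota\sigma\psi\in U\iff\sigma\psi\in T.$$
Hence $\kappa^{-1}U=\sigma^{-1}T$, and
$$\Phi(\sigma^{-1}T)=\kappa^{-1}\Phi(U)=\kappa^{-1}\pi^{-1}\Phi(T)=\sigma^{-1}\Phi(T).$$

(b) In either lattice, write $\mathrm{Cn}\,X$ for the theory generated by $X$, and put $\sigma_!T=\mathrm{Cn}\,\sigma[T]$. The map $\sigma_!$ is left adjoint to $\sigma^{-1}$. It therefore preserves joins, and $\Phi$ commutes with $\sigma$ if and only if $\Phi\sigma_!=\sigma_!\Phi$. By structurality, $\sigma_!\mathrm{Cn}\,X=\mathrm{Cn}\,\sigma[X]$.

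Let $\sigma$ be arbitrary and let $\varepsilon\in\Phi(\mathrm{Cn}\,\varphi)$. Choose a surjective substitution $\rho$ that agrees with $\sigma$ on the finitely many variables of $\varphi$ and $\varepsilon$. Then
$$\sigma\varepsilon=\rho\varepsilon\in\rho_!\Phi(\mathrm{Cn}\,\varphi)=\Phi(\rho_!\mathrm{Cn}\,\varphi)=\Phi(\sigma_!\mathrm{Cn}\,\varphi).$$
So $\sigma_!\Phi(T)\subseteq\Phi(\sigma_!T)$ for principal $T$, and hence, by taking joins, for all $T$.

The same argument for $\Phi^{-1}$ gives $\sigma_!\Phi^{-1}(\theta)\subseteq\Phi^{-1}(\sigma_!\theta)$. Taking $\theta=\Phi(T)$ yields the reverse inclusion. ∎

**Proof of Theorem 2.** By Lemma 2.1, Fact 2.2 and Lemma 4.1 apply to $\Vdash_*$ and $\models_*$.

*(1) ⇒ (2) and (3).* By the proof of Theorem 1, the given transformers link $\Vdash_*$ and $\models_*$. Consider the isomorphisms $\Omega^A$. By (L1) and (L2), a $\Vdash_*$-theory $T$ lies in $\mathrm{Th}(\Vdash)$ if and only if $\Omega T\in\mathrm{Th}(\models)$. This gives (3).

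For every assignment $h$ we have $h^{-1}\Omega^AF=\Omega(h^{-1}F)$. So $F$ is a core filter if and only if $\Omega^AF$ is a core congruence. Since $\Omega^A$ commutes with all endomorphisms, this gives (2).

*(3) ⇒ (4).* This is Lemma 4.1(a).

*(2) ⇒ (4).* First apply (2) to $\mathrm{Fm}$ with core all of $\mathrm{Fm}$. Its strong endomorphisms are the surjective substitutions. By Lemma 4.1(b), the resulting isomorphism $\mathrm{Th}(\Vdash_*)\to\mathrm{Th}(\models_*)$ commutes with all substitutions. By Fact 2.2(b), it equals $\Omega$ for some pair $(\tau,\Delta)$ linking $\Vdash_*$ and $\models_*$.

Now fix $T\in\mathrm{Th}(\Vdash_*)$. Put $\theta=\Omega T$ and $A=(\mathrm{Fm}/\theta,\mathrm{Var}/\theta)$, with quotient map $q$. The assignments into $A$ are the maps $q\sigma$, and the core assignments are the maps $q\sigma$ with $\sigma$ atomic.

The kernel of $q\sigma$ is $\sigma^{-1}\theta$, which is a $\models_*$-theory. So the identity relation on $A$ is a $\models_*$-filter, and it is the least one. By Fact 2.2(a), the least $\Vdash_*$-filter is $F=\{a:\tau(a)\text{ holds in }A\}$, and $q^{-1}F=T$.

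The isomorphism that (2) supplies for $A$ preserves least elements. Hence $F$ is a core filter if and only if the identity is a core congruence. By the description of core assignments, the first condition says that $T\in\mathrm{Th}(\Vdash)$, and the second says that $\theta\in\mathrm{Th}(\models)$. This proves (4).

*(4) ⇒ (1).* By Fact 2.2(b), the isomorphism is $\Omega$ for a pair $(\tau,\Delta)$ linking $\Vdash_*$ and $\models_*$, which can be chosen finite if $*=f$. Condition (L3) passes from $\Vdash_*$ to $\Vdash$.

Since $\mathrm{Th}(\models)=\{\Omega T:T\in\mathrm{Th}(\Vdash)\}$, we have $\Theta\models\varepsilon$ if and only if every $\Vdash$-theory containing $\Delta\Theta$ contains $\Delta\varepsilon$. This is (L2). ∎

### Sharpness

**Example 4.2 (compatibility is needed).** Let $M$ be the Boolean algebra $\mathcal P(\{a,b\})$ in the signature $\{\wedge,\neg,\Box\}$, where $\Box1=1$ and $\Box x=0$ otherwise. Let $\Vdash$ be the consequence of the matrix $(M,D)$, with $D=\{x:a\in x\}$. It is finitary and structural.

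Let $N$ have the same universe and signature. Interpret $\wedge$ as a binary operation that generates all operations on this set [W], and interpret the unary symbols as the identity. Let $\mathbf Q$ be generated by $N$ with core $N$. Its core consequence $\models$ is the ordinary consequence of $N$, which is also finitary and structural.

In the product space $X=M^{\mathrm{Var}}=N^{\mathrm{Var}}$, the solution sets of equations over $N$ are exactly the clopen sets. So are the sets $\{h:h\varphi\in D\}$. Indeed, $D$ is an ultrafilter, and the four elements of $M$ are defined by
$$\Box x,\qquad\Box\neg x,\qquad x\wedge\neg\Box x,\qquad\neg x\wedge\neg\Box\neg x.$$
Both theory lattices are therefore dually isomorphic to the lattice of closed subsets of $X$. For atomic $\sigma$, the map $\sigma^{-1}$ corresponds on both sides to $Z\mapsto\{(h\sigma)|_{\mathrm{Var}}:h\in Z\}$. Thus all of condition (3) holds except compatibility.

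However, $M$ is simple, since a nontrivial congruence identifies $1$ with some $x\ne1$, and hence with $\Box x=0$. Yet $M$ has three distinct $\Vdash$-filters: $D$, its image under the automorphism exchanging $a$ and $b$, and $M$. By Fact 2.2(a) and Theorem 1, $\Vdash$ is not loosely algebraizable at all.

Here the core is defined by $x\approx x$, and $\Vdash$ is represented by $\Lambda=\emptyset$. So the implication (3) ⇒ (1) of [NQ, Theorem 5.29] fails as stated. Theorem 2 shows that adding compatibility repairs it.

**Example 4.3 (the larger lattices are needed).** This example is modelled on the implication-free fragment of intuitionistic logic in [BP]. Let $\Vdash$ be the $\{\wedge,\vee,\neg\}$-fragment of $\mathsf{InqB}$, with $\bot$ and $\top$ as abbreviations.

For a finite set $W$, let $A_W$ be the pseudocomplemented lattice of nonempty downward closed subfamilies of $\mathcal P(W)$, with core $\{\mathcal P(Y):Y\subseteq W\}$. These expanded algebras are core-generated. Let $\models$ be the core consequence of the quasivariety they generate. A core assignment into $A_W$ is a discrete model on $W$, and it sends each formula to its set of supporting teams.

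By (T2) and (T3), we can choose a formula $e(\varphi,\psi)$ of the fragment that is $\mathsf{InqB}$-equivalent to $\varphi\leftrightarrow\psi$. Then
$$\Theta\models\varepsilon\iff e[\Theta]\Vdash e(\varepsilon).$$
For finite $\Theta$ this is completeness for finite models, and the general case follows from finitarity. Also, $e(\varphi,\top)$ is equivalent to $\varphi$, and $\sigma e(\varepsilon)$ is equivalent to $e(\sigma\varepsilon)$ for atomic $\sigma$. Hence $T\mapsto e^{-1}T$ is a compatible lattice isomorphism $\mathrm{Th}(\Vdash)\to\mathrm{Th}(\models)$ that commutes with atomic substitutions.

Suppose $\Vdash$ were loosely algebraizable. Then (L1)–(L4) would give $\Vdash\Delta(\varphi,\varphi)$ and $\varphi,\Delta(\varphi,\psi)\Vdash\psi$ for all $\varphi,\psi$. Call a formula *dense* if its negation is equivalent to $\bot$. By induction, each term $d(x,y)$ is equivalent, uniformly on dense arguments, to one of
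$$\bot,\quad x\wedge y,\quad x,\quad y,\quad x\vee y,\quad\top.$$
The formula $\psi=p\vee\neg p$ is dense and is not a theorem. Since $\Vdash\Delta(\psi,\psi)$, every member of $\Delta$ is of the last kind. So $\Vdash\Delta(\top,\psi)$, and hence $\Vdash\psi$, a contradiction.

## 5. Inquisitive and dependence logics

Let $L$ be an extension of $\mathsf{InqI}$ or of $\mathsf{InqI}^\otimes$. By (T4), its fragment $\Vdash_f$ is an implicative logic, so it is algebraizable with $\tau=\{x\approx\top\}$ and $\Delta=\{x\leftrightarrow y\}$ [F]. Thus Lemma 3.1 applies.

**Lemma 5.1.** Let $\delta(x)$ be a formula with $x\leftrightarrow\delta(x)\in L$, such that every $\delta(\varphi)$ is $L$-equivalent to a standard formula. Then $L$ is fixed-point algebraizable with selector $\delta$.

*Proof.* Put $C_T=\{\varphi:\varphi\leftrightarrow\delta(\varphi)\in T\}$, which contains $\mathrm{Var}$. If $\sigma[\mathrm{Var}]\subseteq C_T$, there is a standard substitution $\rho$ with $\sigma v\leftrightarrow\rho v\in T$ for all $v$. Since $\Omega T$ is a congruence compatible with $T$, we get $\sigma^{-1}T=\rho^{-1}T$, which is a theory. Lemma 3.1 therefore gives a quasivariety $\mathbf Q$ that loosely algebraizes $L$.

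In each $A_T$, the core is the set of fixed points of $\delta$. Moreover, $\delta$ is idempotent there, because $\delta(\varphi)$ is $L$-equivalent to a standard $\alpha$ and $\alpha\leftrightarrow\delta(\alpha)\in L$. Both properties are expressed by strict universal Horn sentences, so they hold throughout $\mathbf Q$. ∎

**Proof of Theorem 3.** By (T2), $x\otimes x\to x$ is valid for a variable $x$, so $\delta(x)\equiv x$. By Lemma 5.1, it remains to show that every $\delta(\varphi)$ is equivalent to a standard formula.

By (T3), write $\varphi\equiv\alpha_1\vee\dots\vee\alpha_n$ with each $\alpha_i$ standard. Put $\alpha=\alpha_1\otimes\dots\otimes\alpha_n$. Each $\alpha_i$ entails $\varphi$, and by (T2) both $\varphi$ and $\varphi\otimes\varphi$ entail $\alpha$. We claim that
$$(\varphi\otimes\varphi)\to\varphi\ \equiv\ \bigvee_i(\alpha\to\alpha_i).\tag{5.1}$$
The entailments just listed show that the right side entails the left.

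Conversely, let $t$ support the left side. Then the subsets of ${\uparrow}t$ that support $\varphi$ are closed under binary unions. Each team
$$s_j=\{w\in{\uparrow}t:w\text{ forces }\alpha_j\}$$
supports $\varphi$. So $s=s_1\cup\dots\cup s_n$ supports $\varphi$, and hence supports some $\alpha_i$. Every subset of ${\uparrow}t$ that supports $\alpha$ is contained in $s$, and so supports $\alpha_i$. Thus $t$ supports $\alpha\to\alpha_i$, proving (5.1).

Under the hypothesis $\alpha\to\alpha_i$, the formulas $\varphi$ and $\alpha_i$ are equivalent. Therefore
$$\delta(\varphi)\equiv\bigwedge_i\big((\alpha\to\alpha_i)\to\varphi\big)\equiv\bigwedge_i\big((\alpha\to\alpha_i)\to\alpha_i\big),$$
and the last formula is standard. ∎

**Remark 5.2.** Theorem 3 refutes the $\mathsf{InqI}^\otimes$ half of [NQ, Theorem 7.27]. That proof compares two three-element chains $H_0,H_1$ with different cores and treats their algebraic reducts as equal. Their Heyting reducts are equal, but their tensors differ. The middle element $s$ satisfies $s\otimes s=s$ in $H_0$ and $s\otimes s=1$ in $H_1$.

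**Proof of Theorem 4.** The implication (1) ⇒ (2) holds by definition.

*(2) ⇒ (3).* This implication appears in [NQ]; here is a direct proof. Let $(\mathbf Q,\Sigma,\tau,\Delta)$ be any strict algebraization, and put $\Lambda=\Delta\Sigma$. By (L2), $\Lambda[\mathrm{Var}]$ consists of theorems. This gives the right-to-left direction of representability.

For the other direction, let $\Gamma\Vdash\varphi$ and let $\sigma$ be a substitution. Suppose a core assignment $h$ satisfies $\tau\sigma\Gamma$ and all the sets $\tau\Lambda(\sigma v)$. By (L4), it satisfies every $\Sigma(\sigma v)$, so $h\sigma$ is a core assignment. By (L1), $h$ then satisfies $\tau\sigma\varphi$. Using (L1) again gives $\sigma\Gamma\cup\sigma\Lambda[\mathrm{Var}]\Vdash\sigma\varphi$.

*(3) ⇒ (4).* Let $\Lambda$ represent $L$, so that $\Lambda[\mathrm{Var}]\subseteq L$. Suppose $\neg\neg p\to p\notin L$.

By induction, every formula $\chi(p)$ is intuitionistically equivalent, under the hypothesis $\neg\neg p$, to $\bot$, $p$ or $\top$. For $\chi\in\Lambda$, either of the first two cases would put $\neg\neg p\to p$ in $L$. Hence $\neg\neg p\to\chi(p)$ is an intuitionistic theorem for every $\chi\in\Lambda$. In particular,
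$$\neg\neg(q\vee r)\Vdash\Lambda(q\vee r).$$

The split formula $(p\to q\vee r)\to(p\to q)\vee(p\to r)$ is in $L$, so it is a $\Vdash_s$-consequence of $\Lambda[\mathrm{Var}]$. Substitute $q\vee r$ for $p$, leaving the other variables fixed. This gives
$$\neg\neg(q\vee r)\Vdash(r\to q)\vee(q\to r).\tag{5.2}$$

Apply the standard substitution $r\mapsto\neg q$ to (5.2). The premise becomes an intuitionistic theorem, and the conclusion becomes equivalent to $\neg\neg q\vee\neg q$. So $\neg\neg q\vee\neg q\in L$.

Now $\neg q$ implies $q\to r$, while $\neg\neg q$ implies the premise of (5.2). Therefore $(r\to q)\vee(q\to r)\in L$.

*(4) ⇒ (1).* If $\neg\neg p\to p\in L$, apply Lemma 5.1 with $\delta(x)=\neg\neg x$, using (T3) and $\neg\neg\bigvee_i\alpha_i\equiv\neg\bigwedge_i\neg\alpha_i$.

If $(p\to q)\vee(q\to p)\in L$, then for standard $\alpha,\beta$ the formula $\alpha\vee\beta$ is $L$-equivalent to
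$$((\alpha\to\beta)\to\beta)\wedge((\beta\to\alpha)\to\alpha).$$
By (T3), every formula is then $L$-equivalent to a standard one, and Lemma 5.1 applies with $\delta(x)=x$.

Finally, every intermediate inquisitive logic is contained in $\mathsf{InqB}$, and $\mathsf{InqB}$ does not contain $(p\to q)\vee(q\to p)$. That formula fails in the discrete team with one point forcing only $p$ and one forcing only $q$. This proves the last assertion. ∎

In the second case of (4), $L$ is closed under all substitutions and extends Gödel–Dummett logic. For the known connection between that logic and unrestricted split, see [FP].

The next proof uses the strategy of forgetting one variable, in the spirit of the proof that Medvedev's logic has no axiomatisation in finitely many variables [MSS].

**Proof of Theorem 5.** Iterating split gives $\mathrm{sp}_n\in L$. Let $L^{(n)}$ be the set of members of $L$ with at most $n$ variables.

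*Step 1: every standard member of $L$ is valid in the Heyting chain $0<m<1$.*

Put $d=\neg\neg p\to p$. Since $L\ne\mathsf{InqB}$, we have $d\notin L$. As $\neg\neg d$ is an intuitionistic theorem, the map $0\mapsto\bot$, $m\mapsto d$, $1\mapsto\top$ is a homomorphism up to intuitionistic equivalence. A standard formula refuted in the chain thus has a standard instance equivalent to $\bot$ or to $d$. It cannot belong to $L$.

*Step 2: $L$ is true in cubes.*

For a finite set $I$ and any distinct variables $q_i$ $(i\in I)$, let $C(I)$ be the ordinary Kripke model on $(\mathcal P(I),\subseteq)$ in which $Y$ forces $q_i$ if and only if $i\in Y$. All other variables are true everywhere.

Consider also the poset $W=I\cup\{u\}$, in which $I$ is an antichain and $u$ is a new top. Make $q_i$ false just at $i$, and all other variables true everywhere. Every principal upset of $W$ is a chain with at most two points. By Step 1 and (T2), all teams support the standard axioms of $L$, and hence all of $L$.

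The nonempty upsets of $W$ are the sets $W\setminus Y$ with $Y\subseteq I$. By (T1), implications need only be tested on these teams. By induction, $W\setminus Y$ supports $\psi$ if and only if $Y$ forces $\psi$ in $C(I)$. So $L$ is true throughout $C(I)$.

*Step 3: a model of $L^{(n)}$ that refutes $\mathrm{sp}_n$.*

Let
$$P=\mathcal P(\{0,\dots,n\})\setminus\{\{0\}\},$$
ordered by inclusion. Let $S\in P$ force $p_i$ if and only if $i\in S$, and make all other variables true everywhere.

Every point that forces $p_0$ forces some $p_i$ with $i\ge1$. On the other hand, $p_0\to p_i$ fails at $\{0,k\}$ for any $k\in\{1,\dots,n\}\setminus\{i\}$. Hence $\mathrm{sp}_n$ fails at the root $\emptyset$.

A formula $\psi\in L^{(n)}$ omits some $p_j$. Consider the map $S\mapsto S\setminus\{j\}$ from $P$ to the cube $C(\{0,\dots,n\}\setminus\{j\})$ on the variables $p_i$ with $i\ne j$. It is monotone and preserves the truth values of all variables except $p_j$.

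It is also a p-morphism. Suppose $S\setminus\{j\}\subseteq Y$. If $j\ne0$, then $Y\cup\{j\}$ is a preimage of $Y$ above $S$. If $j=0$, then $S\cup Y$ is such a preimage. Neither set equals $\{0\}$. By Step 2, $\psi$ is true throughout $P$.

*Step 4: realising $P$ by a substitution.*

The family $P$ is closed under unions, including the empty union. The map $g:C(P)\to P$ given by $g(Y)=\bigcup Y$ is monotone. It is a p-morphism, because $g(Y)\subseteq S$ implies $g(Y\cup\{S\})=S$.

Define $\sigma p_i=\bigvee\{q_S:S\in P,\ i\in S\}$, and $\sigma v=\top$ for all other variables. Then $Y$ forces $\sigma\psi$ if and only if $g(Y)$ forces $\psi$.

By Steps 2 and 3, the root of $C(P)$ forces $L\cup\sigma L^{(n)}$ but not $\sigma\,\mathrm{sp}_n$. The formulas forced at the root form a $\Vdash$-theory. Hence $\sigma L^{(n)}\nVdash\sigma\,\mathrm{sp}_n$, and so $L^{(n)}\nVdash_s\mathrm{sp}_n$. ∎

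## 6. Cores determined by the algebra

Question 7.29 of [NQ] asks whether a weak logic that is not strictly algebraizable can be loosely algebraized by a quasivariety in which the algebraic reduct determines the core. The answer is no. This follows from the known Horn form of Beth's definability theorem [P] and compactness. We include a direct proof of the case needed.

**Proposition 6.1.** Let $\mathbf Q$ be a quasivariety of expanded algebras in which members with the same reduct have the same core. Then finitely many equations define the core throughout $\mathbf Q$.

*Proof.* Let $\Sigma(x)$ be the set of one-variable equations satisfied by all core elements of members of $\mathbf Q$. A product of counterexamples to the other equations gives $A\in\mathbf Q$ and a core element $a\in A$ satisfying exactly the equations in $\Sigma$.

Let $B\in\mathbf Q$, and let $b\in B$ satisfy $\Sigma$. The first projection is an algebra isomorphism from the substructure of $A\times B$ generated by $(a,b)$ onto the substructure generated by $a$. Both substructures are in $\mathbf Q$, so by hypothesis this isomorphism matches their cores. Hence $(a,b)$ is a core element, and so is $b$.

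Thus $\Sigma$ defines the core. By compactness, so does a finite subset of $\Sigma$. ∎

If the condition is imposed only on the core-generated members, the answer becomes yes.

**Proposition 6.2.** $\mathsf{InqI}$, which is not strictly algebraizable, is loosely algebraized by a quasivariety in which core-generated members with the same reduct have the same core.

*Proof.* Apply Lemma 3.1 with every $C_T$ equal to the set of standard formulas. The following Horn properties hold in each $A_T$, and hence throughout $\mathbf Q$. The reduct is a Heyting algebra. The core contains $0$ and $1$ and is closed under $\wedge$ and $\to$. Every core element $a$ satisfies
$$a\to(y\vee z)=(a\to y)\vee(a\to z)\quad\text{for all }y,z.\tag{6.1}$$
Consequently, the finite joins of core elements form a subalgebra. In a core-generated member, every element is therefore a join $a=a_1\vee\dots\vee a_n$ of core elements.

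If such an $a$ satisfies (6.1), then $\bigvee_i(a\to a_i)=1$. Hence
$$a=\bigwedge_i\big((a\to a_i)\to a\big)=\bigwedge_i\big((a\to a_i)\to a_i\big).$$
This element is in the core, since $a\to a_i=\bigwedge_j(a_j\to a_i)$. So the core of a core-generated member is exactly the set defined by (6.1), which depends only on the reduct. ∎

## References

- [A] R. N. Almeida, Polyatomic logics and generalized Blok–Esakia theory, *J. Logic Comput.* 34 (2024), 887–935.
- [AK] R. N. Almeida and S. B. Knudstorp, Medvedev logic is undecidable, arXiv:2609.13359.
- [BGQ] N. Bezhanishvili, G. Grilletti and D. E. Quadrellaro, An algebraic approach to inquisitive and DNA-logics, *Rev. Symb. Log.* 15 (2022), 950–990.
- [BJ] W. J. Blok and B. Jónsson, Equivalence of consequence operations, *Studia Logica* 83 (2006), 91–110.
- [BP] W. J. Blok and D. Pigozzi, *Algebraizable Logics*, Mem. Amer. Math. Soc. 396, 1989.
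- [CIY] I. Ciardelli, R. Iemhoff and F. Yang, Questions and dependency in intuitionistic logic, *Notre Dame J. Form. Log.* 61 (2020), 75–115.
- [F] J. M. Font, *Abstract Algebraic Logic: An Introductory Textbook*, College Publications, 2016.
- [FP] T. Ferguson and V. Punčochář, Inquisitive split and structural completeness, *Math. Structures Comput. Sci.* 35 (2025).
- [MSS] L. Maksimova, D. Skvortsov and V. Shehtman, The impossibility of a finite axiomatization of Medvedev's logic of finitary problems, *Soviet Math. Dokl.* 20 (1979), 394–398.
- [NQ] G. Nakov and D. E. Quadrellaro, Algebraizable weak logics, *J. Symb. Log.* (2026), doi:10.1017/jsl.2026.10180. Statement numbers follow the arXiv version.
- [P] A. P. Pynko, A relative interpolation theorem for infinitary universal Horn logic and its applications, *Arch. Math. Logic* 45 (2006), doi:10.1007/s00153-005-0302-2.
- [Q] D. E. Quadrellaro, On intermediate inquisitive and dependence logics: an algebraic study, *Ann. Pure Appl. Logic* 173 (2022), 103143.
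- [W] D. L. Webb, Generation of any n-valued logic by one binary operation, *Proc. Natl. Acad. Sci. USA* 21 (1935), 252–254.
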